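# Schubert structure constants, growth diagrams and piecewise-linear coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every nonzero Littlewood–Richardson coefficient, and more generally every nonzero Schubert structure constant of a minuscule flag variety, is the number of sheets of a piecewise-linear map from Euclidean space to itself. The linear pieces are unimodular, and they and their inverses have polynomially bounded entries. As a result, each such coefficient is an exact ratio of volumes, and every generic vector gives a positive rule for it. The main tool is an identity between two triangular bilinear forms attached to an arbitrary Schubert problem of simply-laced type.

## 1. Introduction

The Schubert structure constants $c_{u,v}^w$ count the points in which three general Schubert varieties meet. The search for a positive rule for them motivated the slide polynomials of Assaf and Searles [AS17]. For the complete flag variety of type A, Lam [Lam26] and Spink and Tewari [ST26] recently gave nonnegative formulas, and Hodges and Yin [HY26] gave a rule in $\#\mathrm P$. The last of these sorts the solutions of a Schubert problem by the valuations of their Deodhar parameters. A comparison of tensor ranks shows that these valuations are linearly independent.

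In this paper, we ask how the solutions fit together as the valuation varies. We answer this for minuscule flag varieties, which include the Grassmannians and the maximal orthogonal Grassmannians. Every such variety is homogeneous for a simply-laced group $G$. Let $N$ be the number of positive roots of $G$.

**Theorem 1.1.** *Let $G/P$ be minuscule, and let $u,v,w\in W^P$ satisfy $c_{u,v}^w>0$. There is an explicit rational map $\Phi:(\mathbb C^*)^N\dashrightarrow(\mathbb C^*)^N$ whose tropicalization $\varphi:\mathbb R^N\to\mathbb R^N$ satisfies the following:*

1. *the linear pieces of $\varphi$ are integer matrices, all with the same determinant $\pm1$;*
2. *these matrices and their inverses have entries at most $(2N)^{C}$ in absolute value, for an absolute constant $C$;*
3. *every point outside a finite union of hyperplanes has exactly $c_{u,v}^w$ preimages.*

Thus the tropical solutions form a single Euclidean space, and
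$$c_{u,v}^w=\operatorname{vol}\varphi^{-1}\big([0,1]^N\big).$$
By contrast, the volume of the hive polytope [KT99] gives only the asymptotics of stretched Littlewood–Richardson coefficients.

This falls short of the main open problem, a counting rule for all flag varieties in all Lie types. In the minuscule case, positive rules are already known, including the uniform rule of Thomas and Yong [TY09] and, for Grassmannians, the geometric rule of Vakil [Vak06]. Our contribution is the covering, the bounds on it, and the volume formula.

The use of tensor rank to force independence of valuations is due to Hodges and Yin. The alternating part of our identity is a form of the cocycle property of the $K_2$-class of Fock and Goncharov [FG06]; see [SW21] for related configurations of flags. Our coordinates are those of Deodhar [Deo85] and Marsh and Rietsch [MR04].

We review these coordinates in Section 2. In Section 3, we arrange them around a growth diagram and prove the bilinear identity. In Section 4, we specialize to the minuscule case and construct $\Phi$. In Section 5, we prove Theorem 1.1 and derive formulas for the structure constants.

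## 2. Flag varieties

### 2.1. Schubert cells

Let $G$ be a simple, simply connected, simply-laced complex group, with opposite Borel subgroups $B=TU$ and $B_-=TU_-$ and Weyl group $W$. We identify roots with coroots, so that $(\alpha,\alpha)=2$ for every root. Let $\Lambda$ be the root lattice.

Fix homomorphisms $\iota_i:SL_2\to G$ for the simple roots $\alpha_i$. Let $x_i(z)$, $\bar x_i(z)$, $h_i(z)$ and $\dot s_i$ be the images of
$$\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix},\quad\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Write $g\mapsto g^{\mathsf T}$ for the anti-automorphism that fixes $T$ and exchanges $x_i(z)$ with $\bar x_i(z)$.

The *Schubert cells* are $X_w=BwB/B$ and $X^u=B_-uB/B$. When nonempty, $X_w\cap X^u$ is irreducible of dimension $\ell(w)-\ell(u)$ [Ric92]. If $\ell(u)+\ell(v)=\ell(w)$ and $g$ is general, then $X_w$, $X^u$ and $gX^v$ meet transversally in $c_{u,v}^w$ points [Kle74].

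For $X\in G/B$, let $U_X$ be the unipotent radical of its stabilizer. The Killing form identifies the cotangent space at $X$ with $\operatorname{Lie}U_X$. The conormal space to the orbit of a Borel subgroup $B'$ is then $\operatorname{Lie}(U_X\cap B')$.

### 2.2. Steps and parameters

Let $K\supseteq\mathbb C$ be a field. Every $g\in G(K)$ can be written as $g_-\,m(g)\,g_+$, with $g_-\in U_-$, $g_+\in U$, and a unique $m(g)$ in the normalizer $\mathcal N$ of $T$. The *position* of $g$ is the image of $m(g)$ in $W$.

Set $b_i(z)=x_i(z)\dot s_i$. Let $\chi_i$ be the additive character of $U$ with $\chi_i(x_j(z))=\delta_{ij}z$. For $g_+\in U$ and $\tau\neq0$, we have
$$g_+b_i(z)\in b_i\big(z+\chi_i(g_+)\big)\,U,\qquad b_i(\tau)=\bar x_i(\tau^{-1})\,h_i(\tau)\,x_i(-\tau^{-1}).\tag{2.1}$$

**Lemma 2.1.** *Let $g$ have position $p$, and set $m=m(g)$ and $\tau=z+\chi_i(g_+)$. If $p\alpha_i>0$ and $\tau\ne0$, then $m(gb_i(z))=mh_i(\tau)$. Otherwise, $m(gb_i(z))=m\dot s_i$.*

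*Proof.* By (2.1), we may replace $gb_i(z)$ with $mb_i(\tau)$. If $p\alpha_i<0$, then $m$ conjugates $x_i(\tau)$ into $U_-$. If $p\alpha_i>0$ and $\tau\neq0$, then $m$ conjugates $\bar x_i(\tau^{-1})$ into $U_-$. The case $\tau=0$ is immediate. $\square$

**Definition 2.2.** The *right step* $g\to gb_i(z)$ is *flat* in the first case of Lemma 2.1. It then has *parameter* $\tau$ and *root* $p\alpha_i$. Otherwise it is an *up* or *down* step, according as the length of the position increases or decreases. The *pattern* of a sequence of steps is its sequence of positions.

We treat *left steps* $g\to b_j(y)^{\mathsf T}g$ by transposition. In particular, a flat left step replaces $m$ with $h_j(\tau)m$ and has root $p^{-1}\alpha_j$.

**Lemma 2.3** ([Deo85, MR04]). *Fix $g\in G$, a word $(i_1,\dots,i_\ell)$, and a pattern that occurs for the products $g\,b_{i_1}(z_1)\cdots b_{i_k}(z_k)$. Suppose it has $f$ flat steps and $d$ down steps.*

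1. *The set of $z$ with this pattern is isomorphic to $(\mathbb C^*)^f\times\mathbb C^d$, where the first $f$ coordinates are the parameters.*
2. *Suppose $g\in U_-\mathcal N$. Given nonzero values $\tau_k$ for the flat steps, set $D_k=\bar x_{i_k}(\tau_k^{-1})h_{i_k}(\tau_k)$ at those steps and $D_k=\dot s_{i_k}$ at the others. Then some $z$ with this pattern and these parameters satisfies $b_{i_1}(z_1)\cdots b_{i_\ell}(z_\ell)\in D_1\cdots D_\ell\, U$.*

*Proof.* When $p\alpha_i>0$, the quantity $\chi_i(g_+)$ is a well-defined regular function on $B_-pB$. Hence $z_k$ is determined by the earlier variables at an up step. At a flat step it differs from $\tau_k$ by a function of the earlier variables, and at a down step it is free. This proves (1). For (2), use (2.1) to choose each $z_k$ in turn, noting inductively that $gD_1\cdots D_k\in U_-\mathcal N$. $\square$

## 3. Growth diagrams

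### 3.1. A local identity

Assume now that $K$ is algebraically closed.

**Definition 3.1.** A *logarithm* is a homomorphism $\nu:K^*\to\Gamma$, where $\Gamma$ is a vector space over a field of characteristic zero, such that $\nu(\mathbb C^*)=0$ and $\nu(x)$, $\nu(1-x)$ are linearly dependent for all $x\ne0,1$.

We use two examples. One is a real valuation that is trivial on $\mathbb C$, with $\Gamma=\mathbb R$ regarded as a vector space over $\mathbb Q$. The other is $x\mapsto dx/x$, with $\Gamma=\Omega_{K/\mathbb C}$ regarded as a vector space over $K$.

A logarithm induces a map $T(K)\to\Lambda\otimes\Gamma$. Define $W$-invariant pairings on $\Lambda\otimes\Gamma$, with values in $\Gamma\otimes\Gamma$, by
$$[\alpha\otimes x,\beta\otimes x']=(\alpha,\beta)\,x\otimes x',\qquad\{\xi,\xi'\}=[\xi,\xi']-[\xi',\xi].$$

Write $m(g)=t\dot p$ with $t\in T(K)$ and $\dot p\in\mathcal N(\mathbb C)$, and set $\lambda(g)=\nu(t)$ and $\rho(g)=p^{-1}\lambda(g)$. A flat right step with root $\beta$ and parameter $\tau$ adds $\beta\otimes\nu(\tau)$ to $\lambda$. Any other right step preserves $\lambda$. The same holds for left steps and $\rho$.

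**Definition 3.2.** The *area* of a step $g\to g'$, denoted by $\mathcal A(g,g')$, is $\{\lambda(g),\lambda(g')\}$ for a right step and $\{\rho(g),\rho(g')\}$ for a left step.

**Lemma 3.3.** *Let $g_{01}=g_{00}b_i(z)$, $g_{10}=b_j(y)^{\mathsf T}g_{00}$ and $g_{11}=b_j(y)^{\mathsf T}g_{00}b_i(z)$. Then*
$$\mathcal A(g_{00},g_{01})+\mathcal A(g_{00},g_{10})=\mathcal A(g_{10},g_{11})+\mathcal A(g_{01},g_{11}).$$

*Proof.* Shifting $y$ and $z$ by (2.1), we may assume that $g_{00}=m\in\mathcal N$. Let $p$ be its position.

Suppose first that $p\alpha_i\ne\pm\alpha_j$. Write $m(g_{01})=md$ and $m(g_{10})=d'm$. We have $g_{10}\in U_-\,d'm\,x$, where $x$ lies in the root subgroup of the positive root among $\pm p^{-1}\alpha_j$. That root is not $\alpha_i$, so $\chi_i(x)=0$. Moreover, $p\alpha_i$ and $s_jp\alpha_i$ have the same sign. Lemma 2.1 therefore gives $m(g_{11})=d'md$.

Set $\xi=\lambda(m)$ and $\delta=\lambda(md)-\xi$. Set $\delta'=\nu(d')$ if $d'\in T$, and $\delta'=0$ otherwise. By $W$-invariance, the four areas, in the order stated, are
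$$\{\xi,\delta\},\qquad\{\xi,\delta'\},\qquad\{\xi+\delta',\delta\},\qquad\{\xi+\delta,\delta'\}.$$
The identity follows.

Now suppose that $p\alpha_i=\pm\alpha_j$. Let $q\in\{p,ps_i\}$ satisfy $q\alpha_i=\alpha_j$, and choose a representative $\dot q\in\mathcal N(\mathbb C)$ that conjugates $\iota_i$ to $\iota_j$. Taking a square root, write $m=t\dot q\,\iota_i(A)$ with $\alpha_j(t)=1$ and $A\in SL_2(K)$. Since $t$ centralizes the image of $\iota_j$, each $g_{ab}$ has the form $t\dot q\,\iota_i(A_{ab})$. Let $\Delta_{ab}$ be the upper left entry of $A_{ab}$. Then
$$\begin{pmatrix}\Delta_{00}&\Delta_{01}\\ \Delta_{10}&\Delta_{11}\end{pmatrix}=\begin{pmatrix}1&0\\y&1\end{pmatrix}A\begin{pmatrix}1&z\\0&1\end{pmatrix},$$
so $\Delta_{00}\Delta_{11}-\Delta_{01}\Delta_{10}=1$.

If $\Delta_{ab}\ne0$, then $m(g_{ab})=t\dot q\,h_i(\Delta_{ab})$, and we set $e_{ab}=\nu(\Delta_{ab})$. Otherwise $g_{ab}$ has position $qs_i$, and we set $e_{ab}=0$. A step is flat exactly when $\Delta$ is nonzero at both ends. Since $\nu(t)$ is orthogonal to $\alpha_j$, a step whose ends have values $e$ and $e'$ has area $2\,e\wedge e'$, where $e\wedge e'=e\otimes e'-e'\otimes e$. The two sides of the identity thus differ by
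$$2\,(e_{01}+e_{10})\wedge(e_{00}+e_{11}).$$
If no $\Delta_{ab}$ vanishes, this is zero by Definition 3.1. Otherwise one of the products $\Delta_{00}\Delta_{11}$ and $\Delta_{01}\Delta_{10}$ is $\pm1$, and the corresponding factor is zero. $\square$

### 3.2. The incidence variety

Fix $u,v,w\in W$ with $c_{u,v}^w>0$. Choose reduced words $(i_1,\dots,i_\ell)$ for $w$ and $(j_1,\dots,j_N)$ for the longest element $w_0$, and set
$$R_k=b_{i_1}(z_1)\cdots b_{i_k}(z_k),\qquad L_k=\big(b_{j_1}(y_1)\cdots b_{j_k}(y_k)\big)^{\mathsf T}.$$
Write $R=R_\ell$ and $L=L_N$. The map $z\mapsto X=RB$ is an isomorphism onto $X_w$. The map $y\mapsto F=L^{-1}B_-$ is an isomorphism onto the open $U_-$-orbit in $G/B_-$, on which $U_-$ acts freely.

Let $Y$ be the variety of pairs $(y,z)$ for which $R$ has position $u$ and $LR$ has position $v$. Equivalently,
$$X\in X_w\cap X^u\cap L^{-1}X^v.$$
Then $Y$ is a nonempty open subset of a bundle over $X_w\cap X^u$ whose fibers are cells of dimension $N-\ell(v)$. So $Y$ is irreducible of dimension $N$, and
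$$[\mathbb C(Y):\mathbb C(y)]=c_{u,v}^w.\tag{3.1}$$

**Definition 3.4.** The *growth diagram* is the array $(L_jR_k)$ at the generic point of $Y$. Its *base* is the sequence $(L_j)$. Its *first*, *second* and *third sides* are the sequences $(R_k)$, $(L_jR)$ and $(LR_k)$, respectively.

Every step of the base is flat. By Lemma 2.3, its parameters $a_1,\dots,a_N$ generate $\mathbb C(y)$.

List the flat steps of the three sides as follows:

- the third side in order, with its roots negated;
- then the first side in reverse order, with its roots multiplied by $vu^{-1}$;
- then the second side in order, with its roots multiplied by $v$.

Let $t_1,\dots,t_r$ and $\beta_1,\dots,\beta_r$ be the resulting parameters and roots.

### 3.3. Seifert matrices

The *Seifert matrix* of a list of roots $\beta_1,\dots,\beta_r$ is the upper unitriangular matrix $S$ with $S_{pq}=(\beta_p,\beta_q)$ for $p<q$. Expanding a product of reflections gives the standard formula
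$$(S^{-1})_{pq}=-\big(\beta_p,\;s_{\beta_{p+1}}\cdots s_{\beta_{q-1}}\beta_q\big)\qquad(p<q).\tag{3.2}$$
In particular, the entries of both $S$ and $S^{-1}$ are at most $2$ in absolute value.

Let $S$ be the Seifert matrix of the list above, and let $S^0$ be that of $\alpha_{j_1},\dots,\alpha_{j_N}$.

**Theorem 3.5.** *For any logarithm $\nu$ on the algebraic closure of $\mathbb C(Y)$, we have*
$$\sum_{p\le q}S^0_{pq}\;\nu(a_p)\otimes\nu(a_q)=\sum_{p\le q}S_{pq}\;\nu(t_p)\otimes\nu(t_q).\tag{3.3}$$

*Proof.* For a list of increments $\xi_p=\beta_p\otimes e_p$, set $\Sigma=\sum_p\xi_p$ and $A=\sum_{p<q}\{\xi_p,\xi_q\}$. If $S$ is the Seifert matrix of the list, then
$$[\Sigma,\Sigma]+A=2\sum_{p\le q}S_{pq}\,e_p\otimes e_q.$$
So it suffices to show that our two lists have the same $\Sigma$ and the same $A$.

A path with these increments that begins at $\xi$ has total area $\{\xi,\Sigma\}+A$. Reversing the list negates $A$, while negating every root preserves $A$.

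Let $\Sigma_0,A_0$ belong to the base, and let $\Sigma_k,A_k$ belong to the $k$th side read in order. Here the first side is transported by $vu^{-1}$ and the second by $v$. Since $L$ has trivial position, $\Sigma_0=\lambda(L)$. Computing $\lambda(LR)$ along the two routes from the identity gives
$$\Sigma_0=-\Sigma_3+\Sigma_1+\Sigma_2.$$
Summing Lemma 3.3 over all squares of the growth diagram gives
$$A_0+A_1=\{\Sigma_1,\Sigma_2\}+A_2+\{\Sigma_0,\Sigma_3\}+A_3.$$
Therefore
$$A_0=A_3-A_1+A_2+\{-\Sigma_3,\Sigma_1+\Sigma_2\}+\{\Sigma_1,\Sigma_2\}.$$
These expressions for $\Sigma_0$ and $A_0$ are exactly the values of $\Sigma$ and $A$ for the concatenated list. $\square$

At a point $(X,F)$ of $Y$, let $H_1$, $H_2$ and $H_3$ be the intersections of $U_X$ with $B$, with $B_-$ and with the stabilizer of $F$, respectively.

**Corollary 3.6.** *We have $r=N$, and the first and third sides have no down steps. For fixed $z$, the flags $F$ that give the pattern of the second side, with prescribed parameters, form a single $H_2$-orbit. Moreover, if $\nu(a_1),\dots,\nu(a_N)$ are linearly independent, then so are $\nu(t_1),\dots,\nu(t_N)$.*

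*Proof.* Let $d_k$ be the number of down steps on the $k$th side. Comparing the lengths of the positions at the corners gives
$$r=N-2d_1-2d_3-2\big(d_2-\ell(u)\big).$$
By Lemma 2.3, the flags $F$ in the statement form an affine space of dimension $d_2$.

For $h\in H_2$, the transpose of (2.1) gives $y'$ with $L_j(y)h\in U_-L_j(y')$ for all $j$. Since $hR\in RU$, every $m(L_jR)$ is unchanged. Hence $H_2$, which has dimension $\ell(u)$, acts freely on this affine space. It follows that $d_2\ge\ell(u)$ and $r\le N$.

If the $\nu(a_p)$ are independent, as they are for $\nu(x)=dx/x$, then the left side of (3.3) has tensor rank $N$. So the $\nu(t_p)$ span a space of dimension at least $N$. This gives $r=N$, the final assertion, $d_1=d_3=0$, and $d_2=\ell(u)$. Each $H_2$-orbit is then open in the affine space, so there is only one. $\square$

## 4. Minuscule flag varieties

### 4.1. A second system of coordinates

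From now on, $P\supseteq B$ is a maximal parabolic subgroup with abelian unipotent radical, and $u,v,w\in W^P$ are minimal coset representatives.

Let $A_X\subseteq U_X$ be the unipotent radical of $RPR^{-1}$. The positive roots made negative by $u$ or by $v$ all belong to the unipotent radical of $P$. Therefore $H_2,H_3\subseteq A_X$. At a general point of $Y$, transversality gives
$$\operatorname{Lie}U_X=\operatorname{Lie}H_1\oplus\operatorname{Lie}H_2\oplus\operatorname{Lie}H_3.\tag{4.1}$$

**Proposition 4.1.** *We have $\mathbb C(Y)=\mathbb C(t_1,\dots,t_N)$.*

*Proof.* Consider the dense open subset of $Y$ on which all positions in the growth diagram are the generic ones and (4.1) holds. It suffices to show that $t$ is injective there. Take two of its points with the same value of $t$.

The first side has no down steps, so by Lemma 2.3 the points have the same $z$. Call them $(X,F)$ and $(X,\widetilde F)$. By Corollary 3.6, we have $\widetilde F=hF$ for some $h\in H_2$.

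Write $L\in B_-L_+$ with $L_+\in U$, so that $F=L_+^{-1}B_-$. By (2.1), the third side has the same pattern and parameters as the sequence $(R_k)$ belonging to the point $L_+X$ of $X_w$. It has no down steps, so $L_+X=\widetilde L_+X$. Thus $e=\widetilde L_+^{-1}L_+$ lies in $H_1$, and $\widetilde F=eF$.

We conclude that $h^{-1}e\in H_3$, and so $e\in A_X$. Since $A_X$ is abelian, $\log e-\log h\in\operatorname{Lie}H_3$. By (4.1), $e=h=1$. $\square$

**Definition 4.2.** Let $\Phi$ be the rational map that expresses $(a_1,\dots,a_N)$ in terms of $(t_1,\dots,t_N)$.

For example, take $G=SL_3$, $u=v=s_1$ and $w=s_2s_1$, with the word $(1,2,1)$ for $w_0$. Then $Y$ is given by $z_2=0$ and $z_1=-1/y_3$, and
$$a=\Big(y_1,\;y_2,\;\frac{y_1y_3-y_2}{y_1}\Big),\qquad t=\Big(\frac{y_1y_3-y_2}{y_2y_3},\;-\frac1{y_3},\;y_2-y_1y_3\Big).$$
Solving for $a$ gives
$$\Phi(t)=\Big(\frac{t_2t_3(t_1-t_2)}{t_1},\;\frac{t_2t_3}{t_1},\;\frac{t_1}{t_2(t_2-t_1)}\Big).$$
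The roots $\beta_p$ are $-\alpha_2,\ \alpha_2,\ \alpha_1+\alpha_2$, so
$$S^0=\begin{pmatrix}1&-1&2\\0&1&-1\\0&0&1\end{pmatrix},\qquad S=\begin{pmatrix}1&-2&-1\\0&1&1\\0&0&1\end{pmatrix}.$$

### 4.2. Computing the map

The inverse of a birational map can have exponentially larger degree than the map itself. To bound the degree of $\Phi$, we construct it directly.

**Proposition 4.3.** *Each coordinate of $\Phi$ is a ratio of polynomials of degree at most $(2N)^{O(1)}$.*

*Proof.* Work in the adjoint representation, which has dimension at most $3N$, and order a weight basis by height. Call a matrix of rational functions of $t$ *small* if its entries can be written over a common denominator using polynomials of degree $(2N)^{O(1)}$.

Smallness is preserved by any bounded number of the following operations: products, inverses, Gauss decompositions, logarithms of unipotent matrices, exponentials of nilpotent matrices, and solutions of nonsingular linear systems of size $O(N)$. The products $D_1\cdots D_\ell$ in Lemma 2.3(2) are small. We recover $F$ in four steps.

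*Step 1.* Applied to the first and third sides, Lemma 2.3(2) gives small elements $D,D'$ with $X=DB$ and $L_+X=D'B$. The Gauss decompositions of $\dot w^{-1}D$ and $\dot w^{-1}D'$ give small $n,n'\in U$ with $X=n\dot wB$ and $L_+X=n'\dot wB$. Set $F'=nn'^{-1}B_-$. As in Proposition 4.1, $F\in H_1F'$.

*Step 2.* Write $D=g_-m$ with $g_-\in U_-$ and $m=m(R)$. Both factors are small. Apply the transpose of Lemma 2.3(2) to the pattern and parameters of the second side, starting from $m$, and call the resulting product $D''$. The flag $F''=g_-(D'')^{-1}B_-$ gives the same pattern and parameters on the second side as $F$. By Corollary 3.6, $F=hF''$ for some $h\in H_2$.

*Step 3.* Both $F'$ and $F''$ lie in the $U_X$-orbit of $D\dot v^{-1}B_-$. Two more Gauss decompositions give small $k',k''\in U_X$ that carry this flag to $F'$ and $F''$, respectively.

Let $U_0$ be the intersection of $U$ with the standard Levi subgroup of $P$. Since $w\in W^P$, the group $(n\dot w)U_0(n\dot w)^{-1}$ lies in $H_1$, and it is a complement to $A_X$ in $U_X$. Write $k''k'^{-1}=a\,e$ with $a\in A_X$ and $e$ in this complement. After conjugation by $(n\dot w)^{-1}$, the factor $e$ is the block diagonal part, so $a$ and $e$ are small.

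*Step 4.* We now have $F=ha\,(eF')$. Since $A_X$ is abelian and contains $H_3$, the stabilizer of $eF'$ in $U_X$ is $H_3$. From $F\in H_1\,eF'$ we obtain
$$\log h+\log a\in\operatorname{Lie}(H_1\cap A_X)+\operatorname{Lie}H_3.$$
By (4.1), this is a nonsingular linear system for $\log h\in\operatorname{Lie}H_2$. The spaces $\operatorname{Lie}(H_1\cap A_X)$, $\operatorname{Lie}H_2$ and $\operatorname{Lie}H_3$ have small bases, obtained by applying $n\dot w$, $D$ and $ek'D$, respectively, to root vectors. Hence $h$ is small, and so is a representative of $F=hF''$.

It remains to recover the coordinates $a_k$. Write $L^{\mathsf T}=x\dot w_0$ with $x\in U$. One Gauss decomposition recovers $x$ from $F$. Up to sign, the $y_k$ are the coordinates of $x$ as an ordered product of root subgroups. By $T$-homogeneity, they are polynomials of degree at most $N$ in $\log x$. Finally, $a_k$ is the ratio of the highest weight matrix coefficients of $L_k$ and $L_{k-1}$ in the $j_k$th fundamental representation. These coefficients have degree at most $6$ in each variable. $\square$

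## 5. Structure constants

### 5.1. The covering

For $\gamma\in\mathbb R^N$, let $\nu_\gamma$ be the *monomial valuation* on $\mathbb C(t)$, given on polynomials by
$$\nu_\gamma\Big(\sum_m c_mt^m\Big)=\min\{m\cdot\gamma\mid c_m\ne0\}.$$
A valuation that is trivial on $\mathbb C$ and takes $\mathbb Q$-independent values on the variables is necessarily monomial, since distinct monomials then have distinct values.

**Definition 5.1.** The *tropicalization* of $\Phi$ is $\varphi(\gamma)=\big(\nu_\gamma(a_1),\dots,\nu_\gamma(a_N)\big)$.

In the example of Section 4.1, writing $\mu=\min(\gamma_1,\gamma_2)$, we have
$$\varphi(\gamma)=(\gamma_2+\gamma_3-\gamma_1+\mu,\;\;\gamma_2+\gamma_3-\gamma_1,\;\;\gamma_1-\gamma_2-\mu).$$

*Proof of Theorem 1.1.* Let $d$ be the degree bound in Proposition 4.3. Cut $\mathbb R^N$ into closed chambers by all hyperplanes $m\cdot\gamma=0$, where $m$ is a nonzero integer vector with entries at most $d$ in absolute value. The map $\varphi$ is continuous. On each chamber it is given by an integer matrix $M$ with entries at most $d$ in absolute value.

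Choose a point $\gamma$ in the chamber with $\mathbb Q$-independent coordinates. The tensors $\gamma_p\otimes\gamma_q$ are then independent in $\mathbb R\otimes_{\mathbb Q}\mathbb R$. Theorem 3.5, applied to an extension of $\nu_\gamma$, gives
$$M^{\mathsf T}S^0M=S.$$
Hence $\det M=\pm1$ and $M^{-1}=S^{-1}M^{\mathsf T}S^0$. By (3.2), the entries of $M^{-1}$ are at most $4N^2d$ in absolute value. This proves (2).

Let $J=(\partial\log a_p/\partial\log t_q)$. Theorem 3.5 for $\nu(x)=dx/x$ gives $J^{\mathsf T}S^0J=S$, so $\det J$ is a constant $\pm1$. The entries of $J-M$ have positive value under $\nu_\gamma$, and so $\det M=\det J$. This proves (1).

For (3), first let $\omega\in\mathbb R^N$ have $\mathbb Q$-independent coordinates, and give $\mathbb C(a)$ the monomial valuation with weights $\omega$. By Corollary 3.6, any extension of it to $\mathbb C(Y)=\mathbb C(t)$ takes independent values on the $t_p$. It is therefore $\nu_\gamma$ for some $\gamma\in\varphi^{-1}(\omega)$. Conversely, each $\gamma\in\varphi^{-1}(\omega)$ gives an extension.

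Each extension has residue field $\mathbb C$. Its ramification index is $1$, because $\omega=M\gamma$ with $M$ unimodular. A finite extension of valued fields of residue characteristic zero has no defect, meaning that its degree is the sum, over all extensions of the valuation, of the ramification index times the residue degree [EP05, §3.3]. By (3.1),
$$\#\varphi^{-1}(\omega)=[\mathbb C(Y):\mathbb C(a)]=c_{u,v}^w.$$

The images of the walls lie in finitely many hyperplanes. Off these hyperplanes, $\#\varphi^{-1}(\omega)$ is the number of chambers whose image contains $\omega$, which is locally constant. Points with independent coordinates are dense, so (3) follows. $\square$

### 5.2. Two formulas

The first formula expresses a structure constant as a ratio of volumes.

**Corollary 5.2.** *For any measurable set $E\subseteq\mathbb R^N$ of finite positive volume, we have*
$$c_{u,v}^w=\frac{\operatorname{vol}\varphi^{-1}(E)}{\operatorname{vol}E}.$$
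*In particular, $c_{u,v}^w$ is the volume of the star-shaped polyhedron $\varphi^{-1}\big([-\tfrac12,\tfrac12]^N\big)$, which lies between two concentric balls whose radii have ratio $(2N)^{O(1)}$.*

*Proof.* Change variables on each chamber, and apply Theorem 1.1(1) and (3). The last assertion follows from Theorem 1.1(2) and the homogeneity of $\varphi$. $\square$

The second gives a positive rule for each generic lattice point.

**Corollary 5.3.** *For any $\omega\in\mathbb Z^N$ outside the images of the walls, we have*
$$c_{u,v}^w=\#\{\gamma\in\mathbb Z^N\mid\varphi(\gamma)=\omega\}.$$
*One may take $\omega=(1,Q,\dots,Q^{N-1})$ for any integer $Q>4N^3d^2+1$, where $d$ is the bound in Proposition 4.3.*

*Proof.* The linear pieces are unimodular, so every preimage of a lattice point is a lattice point. The image of the wall $m\cdot\gamma=0$ lies in the hyperplane with normal $m^{\mathsf T}M^{-1}$. This is a nonzero integer vector with entries at most $4N^3d^2$ in absolute value, so it is not orthogonal to the given $\omega$. $\square$

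**Remark 5.4.** Theorem 3.5 and Corollary 3.6 hold for every nonzero structure constant of $G/B$. The minuscule hypothesis is used only in Section 4, where it makes the equation $eF'=hF''$ linear. In general this equation lives in a nonabelian unipotent group, and our argument does not count its solutions.
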